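\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PFR}{\textsf{PFR}}
\newcommand{\vspan}{\mathsf{span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Algorithmic\\ Polynomial Freiman--Ruzsa Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A\subseteq\F_2^n$ satisfy $|A+A|\le K|A|$. Arunachalam, Castro-Silva, Dutt and Gur showed how to find, from samples and membership queries, a subspace of size at most $|A|$ with $K^{O(1)}$ translates that cover $A$. We give a short proof of their theorem. It uses only the statement of the polynomial Freiman--Ruzsa theorem, orthogonality of characters and elementary probability. For constant $K$, our algorithm takes $O(\log|A|)$ samples, makes $\tilde O(\log|A|)$ queries and runs in time $O(n^3)$. A variant makes $O(\log|A|)$ queries, and so matches their quantum algorithm classically.
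\end{abstract}

\section{Introduction}

A nonempty set $A\subseteq\F_2^n$ satisfies $|A+A|=|A|$ exactly when it is an affine subspace. Ruzsa~\cite{Ruz} proved that this fact is stable: if $|A+A|\le K|A|$, then $A$ is covered by a bounded number of translates of a subspace no larger than $A$. He also recorded Marton's conjecture that the number of translates can be taken polynomial in $K$. This is now the polynomial Freiman--Ruzsa (\PFR) theorem of Gowers, Green, Manners and Tao.

\begin{theorem}[Combinatorial \PFR{} {\cite[Theorem~1.2]{GGMT}}]\label{thm:pfr}
If $A\subseteq\F_2^n$ is nonempty and $|A+A|\le K|A|$, then $A$ is covered by at most $2K^{12}$ translates of some subspace of size at most $|A|$.
\end{theorem}

\subsection{Algorithmic \PFR}

Suppose that we can draw independent uniform elements of $A$ (\emph{samples}) and evaluate $\one_A$ at points of our choice (\emph{queries}). Starting from Theorem~\ref{thm:pfr}, Arunachalam, Castro-Silva, Dutt and Gur~\cite[Theorem~1.2]{ACDG} proved that such a subspace can be found efficiently. For constant $K$, their algorithm takes $O(\log|A|)$ samples, makes $\tilde O(\log^2|A|)$ queries and runs in time $\tilde O(n^4)$. We give a short proof of this theorem, with better bounds.

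The algorithm of~\cite{ACDG} is told $K$ and $|A|$. Ours is told $K$ and an integer $m\ge\max\{2,\log|A|\}$; the reader may take $m=\lceil\log|A|\rceil+2$. Logarithms are to base $2$, and all implied constants in our theorems and proofs are absolute.

\begin{theorem}[Algorithmic \PFR]\label{thm:main}
Let $K\ge2$, and let $A\subseteq\F_2^n$ be nonempty with $|A+A|\le K|A|$. There is a randomized algorithm that, with probability at least $0.98$, outputs a basis of a subspace of size at most $|A|$ such that $A$ is covered by at most $128K^{49}$ of its translates. It takes $K^{O(\log K)}m$ samples, makes $K^{O(\log K)}m\log m$ queries and runs in time $K^{O(\log K)}m^2n$.
\end{theorem}

\paragraph{Fewer queries and fewer samples.}
Two modifications, neither of which is needed for Theorem~\ref{thm:main}, give the following.

\begin{theorem}\label{thm:refined}
In the setting of Theorem~\ref{thm:main}:
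\begin{enumerate}
\item[(i)] The number of queries can be reduced to $K^{O(\log K)}m$, with all other bounds unchanged.
\item[(ii)] With probability at least $2/3$, one can find a subspace of size at most $|A|$ with $O(K^{50})$ translates covering $A$, using $O(m+K)$ samples, $2^{2K+O(\log^2K)}m$ queries and $2^{2K+O(\log^2K)}m^2n$ time.
\end{enumerate}
\end{theorem}

For constant $K$, part~(i) attains the bounds of the quantum algorithm in~\cite[Theorem~1.3]{ACDG}. Part~(ii) recovers the explicit dependence on $K$ of the classical algorithm. That algorithm takes $O(\log|A|+K)$ samples, makes $2^{2K+O(\log^2K)}\log^2|A|\log\log|A|$ queries, and runs in time $K^{O(\log K)}n^4\log n+2^{2K+O(\log^2K)}n^3\log n$. (We quote these bounds from~\cite{CBADG}. The time displayed in~\cite[Theorem~4.1]{ACDG} omits the cost of issuing the queries.)

Part~(i) may seem to contradict the $\Omega(n^2)$ query lower bound in~\cite[Section~5]{ACDG}. That argument counts one bit per query and does not account for samples, which carry up to $n$ bits each. It also does not extend to dense sets, where samples could be simulated, because there are only $2^{O(n)}$ subspaces of bounded codimension.

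\paragraph{Earlier proofs.}
The proof in~\cite{ACDG} localizes $A$, passes to a dense model by a Freiman isomorphism, and encodes the inverse isomorphism as a function that correlates with a quadratic phase. It finds this phase using the quadratic Goldreich--Levin theorem of Bri\"et and Castro-Silva~\cite{BC}, which dequantizes the stabilizer learning algorithm of Chen, Gong, Ye and Zhang~\cite{CGYZ}. A unified account, based on symplectic geometry, is given in~\cite{CBADG}.

Arunachalam, Dutt, Grewal and Gupte~\cite{ADGG} take a different route. They run the entropy decrement argument of~\cite{GGMT} as an algorithm, maintaining sampling access to recursively defined sums and fibres. Their running time is $\mathsf{poly}(n,K)$, a better dependence on $K$ than ours. Our proof uses neither quadratic Fourier analysis nor entropy, and it invokes Theorem~\ref{thm:pfr} once, as an existence statement.

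\subsection{Technical overview}

\paragraph{Proof outline.}
For a subspace $V$, let $p(V)$ be the probability that a random element of $A$ stays in $A$ after a random shift from $V$. Let $q(V)$ be the probability that the difference of two random elements of $A$ lies in $V$. The covering subspaces we want are, up to polynomial losses, those for which $p(V)q(V)$ is large.

We learn the subspace $H$ that \emph{maximizes} this product. By maximality, enlarging $H$ lowers $p$ by a constant factor, and shrinking $H$ lowers $q$ by a constant factor. The first fact gives a membership test: $x\in H$ if and only if adjoining $x$ to $H$ leaves $p$ unchanged. This test appears to require knowing $H$. However, the second fact implies that the span $W$ of just $O(\log K)$ random differences lying in $H$ already has $p(W)\approx p(H)$, and then $W$ can replace $H$ in the test. So we guess $W$, use it to filter random differences, and take the span of those that pass.

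\paragraph{Origins of the ideas.}
The principle that an optimizer cannot have its sampling distribution concentrated on a proper subspace comes from stabilizer learning~\cite{GIKL,CGYZ,BC}. Making logarithmically many lucky guesses is also a feature of~\cite{CGYZ,BC}. Maximizing $pq$ is an $L^2$ analogue of minimizing the entropic Ruzsa distance of~\cite{GGMT} to a subspace. Identity~\eqref{eq:fourier} below is the one behind the Goldreich--Levin and Kushilevitz--Mansour algorithms~\cite{GL,KM}. For Theorem~\ref{thm:refined} we borrow the backtracking walk of Feige, Raghavan, Peleg and Upfal~\cite{FRPU} and the localization step of~\cite{ACDG}, and we prove what we need of both. Our contribution is to apply the extremal principle directly to $A$, and to derive from it the membership test of Lemma~\ref{lem:test}.

\paragraph{Future directions.}
The only superpolynomial cost in Theorem~\ref{thm:main} is that of guessing $W$. We do not know whether the running time of~\cite{ADGG} can be reached while treating Theorem~\ref{thm:pfr} as a black box.

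\section{Preliminaries}\label{sec:prelim}

\subsection{Additive combinatorics}

Fix a nonempty set $A\subseteq\F_2^n$. A \emph{random difference} is a vector $a+a'$, where $a,a'$ are independent samples from $A$.

\begin{definition}
For a subspace $V\le\F_2^n$, put
\[
p(V)=\Pr_{a\in A,\,v\in V}[a+v\in A],\qquad
q(V)=\Pr_{a,a'\in A}[a+a'\in V],\qquad
s(V)=p(V)\,q(V).
\]
We call $s(V)$ the \emph{score} of $V$.
\end{definition}

Counting the pairs $(a,a')\in A^2$ with $a+a'\in V$ gives $p(V)|V|=q(V)|A|$. Hence
\begin{equation}\label{eq:score}
s(V)=p(V)^2\,\frac{|V|}{|A|}=q(V)^2\,\frac{|A|}{|V|},
\qquad\text{and in particular}\qquad |V|\le\frac{|A|}{s(V)}.
\end{equation}
Grouping the same pairs by the coset $C$ of $V$ that contains them gives
\begin{equation}\label{eq:cosets}
q(V)=\sum_C\Big(\frac{|A\cap C|}{|A|}\Big)^2\le\max_C\frac{|A\cap C|}{|A|}.
\end{equation}
Finally, define a nonnegative measure on $\F_2^n$ by $\mu(\xi)=\frac1{2^n|A|}\big(\sum_{a\in A}(-1)^{\xi\cdot a}\big)^2$. Expanding the square and using orthogonality of characters, we get
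\begin{equation}\label{eq:fourier}
\mu(V^\perp)=\frac{|V^\perp|}{2^n|A|}\,|A|^2q(V)=p(V).
\end{equation}
The case $V=\{0\}$ shows that $\mu$ is a probability measure. It is used only in the analysis.

We need Ruzsa's covering argument in its simplest form.

\begin{lemma}[Covering]\label{lem:cover}
If $|A+A|\le K|A|$ and some coset $C$ of $V$ satisfies $|A\cap C|\ge\beta|A|$, then $A$ meets at most $K/\beta$ cosets of $V$.
\end{lemma}

\begin{proof}
Choose one element $a_i\in A$ from each coset that $A$ meets. The sets $a_i+(A\cap C)$ are disjoint subsets of $A+A$, each of size at least $\beta|A|$.
\end{proof}

\subsection{Estimation}

Let $0<\delta\le1/2$. We say that we \emph{estimate} a quantity when we approximate it with additive error less than $\delta/16$. By Hoeffding's inequality, averaging $O(\delta^{-2}\log(2/\gamma))$ independent copies of a $[-1,1]$-valued random variable estimates its mean with failure probability at most $\gamma$. We apply this to
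\begin{equation}\label{eq:estimators}
p(W)-p(V)=\E\big[\one_A(a+w)-\one_A(a+v)\big],\qquad
s(V)=\E\big[\one_A(a+v)\,\one_V(a'+a'')\big],
\end{equation}
where $a,a',a''\in A$, $v\in V$ and $w\in W$ are independent and uniform. Each copy costs $O(1)$ samples and queries.

\section{Algorithmic lemmas}\label{sec:lemmas}

In this section $A$ need not have small doubling. Let $H$ be a subspace of maximum score, and assume that $s(H)\ge\delta$. Then $p(H)\ge\delta$ and $q(H)\ge\delta$. Put
\[
h=m+\log(1/\delta),\qquad t=\lceil16h/\delta\rceil,\qquad k=\lceil3\log(16/\delta)\rceil .
\]
By~\eqref{eq:score}, $\dim H\le h$.

\subsection{The extremal subspace}

\begin{lemma}[Two gaps]\label{lem:gaps}
If $V\supsetneq H$, then $p(V)\le\frac34p(H)$. If $V\subsetneq H$, then $q(V)\le\frac34q(H)$; in particular, a random difference lies in $H\setminus V$ with probability at least $\delta/4$.
\end{lemma}

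\begin{proof}
Since $s(V)\le s(H)$, equation~\eqref{eq:score} gives
\[
\frac{p(V)^2}{p(H)^2}\le\frac{|H|}{|V|}
\qquad\text{and}\qquad
\frac{q(V)^2}{q(H)^2}\le\frac{|V|}{|H|}.
\]
In each case the relevant right-hand side is at most $1/2<(3/4)^2$.
\end{proof}

\begin{lemma}[Spanning]\label{lem:span}
Draw $t$ independent random differences. With probability at least $3/4$, those that lie in $H$ span $H$.
\end{lemma}

\begin{proof}
If they do not, then $H$ has a subspace $V$ of index $2$ such that all $t$ differences avoid $H\setminus V$. There are fewer than $2^h$ choices of $V$. By Lemma~\ref{lem:gaps}, the failure probability is at most $2^h(1-\delta/4)^t\le2^he^{-4h}\le1/4$.
\end{proof}

\subsection{A membership test from a short guess}

Call a subspace $W$ \emph{good} if $W\le H$ and $p(W)-p(H)\le\delta/8$.

\begin{lemma}[Guessing]\label{lem:guess}
The span $W$ of $k$ independent random differences is good with probability at least $\delta^k/2$.
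\end{lemma}

\begin{proof}
All $k$ differences lie in $H$ with probability $q(H)^k\ge\delta^k$. Condition on this event. For $\xi\notin H^\perp$, the subspace $H_\xi=\{x\in H:\xi\cdot x=0\}$ is a proper subspace of $H$, so Lemma~\ref{lem:gaps} gives
\[
\Pr[\xi\in W^\perp]=\Big(\frac{q(H_\xi)}{q(H)}\Big)^k\le\Big(\frac34\Big)^k\le2^{-k/3}\le\frac\delta{16}.
\]
By~\eqref{eq:fourier}, $p(W)-p(H)=\mu(W^\perp\setminus H^\perp)$. This is a nonnegative random variable with mean at most $\delta/16$. By Markov's inequality, it is at most $\delta/8$ with probability at least $1/2$.
\end{proof}

\begin{lemma}[Testing]\label{lem:test}
Let $W$ be good and let $V\supseteq W$ be a subspace. If $V\le H$, then $p(W)-p(V)\le\delta/8$. Otherwise, $p(W)-p(V)\ge\delta/4$.
\end{lemma}

\begin{proof}
If $V\le H$, then $p(V)\ge p(H)$ by~\eqref{eq:fourier}, and the claim follows. Otherwise $H+V\supsetneq H$. Using~\eqref{eq:fourier}, the inclusion $W^\perp\supseteq H^\perp$ and Lemma~\ref{lem:gaps}, we get
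\[
p(W)-p(V)=\mu(W^\perp\setminus V^\perp)\ge\mu(H^\perp\setminus V^\perp)=p(H)-p(H+V)\ge\frac{p(H)}4\ge\frac\delta4.\qedhere
\]
\end{proof}

To \emph{test} $V$, we estimate $p(W)-p(V)$ and say that $V$ \emph{passes} if the estimate is at most $3\delta/16$. If $W$ is good and the estimate does not fail, then $V$ passes exactly when $V\le H$.

\section{Proof of the algorithmic \PFR{} theorems}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=(2K^{12})^{-2}$, and let $V_0$ be the subspace given by Theorem~\ref{thm:pfr}. The sum in~\eqref{eq:cosets} for $V_0$ has at most $2K^{12}$ nonzero terms, so $q(V_0)\ge1/(2K^{12})$ by Cauchy--Schwarz. As $|V_0|\le|A|$, equation~\eqref{eq:score} gives $s(V_0)\ge\delta$. Thus Section~\ref{sec:lemmas} applies. The algorithm is as follows.

\begin{enumerate}
\item Perform $R=\lceil20\delta^{-k}\rceil$ independent trials, each consisting of two steps.
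\begin{enumerate}
\item Draw $k$ random differences and let $W$ be their span.
\item Draw $t$ further random differences $x_1,\dots,x_t$. Test each $W+\vspan(x_i)$, with failure probability $1/(4t)$. Record the span of those $x_i$ for which the test passes.
\end{enumerate}
\item Estimate the score of each recorded subspace, with failure probability $1/(100R)$. Let $V$ be one with the largest estimate.
\item Delete $\lceil\log(2/\delta)\rceil$ vectors from a basis of $V$, or all of them if there are fewer. Output the remaining vectors.
\end{enumerate}

The $t$ tests of one trial share a single fresh batch of $O(\delta^{-2}\log t)$ samples. This is harmless, since we only take a union bound over these tests.

\emph{Correctness.}
By Lemma~\ref{lem:guess}, $W$ is good with probability at least $\delta^k/2$. Given a good $W$, the tests retain exactly the $x_i\in H$ with probability at least $3/4$ (Lemma~\ref{lem:test}), and these $x_i$ span $H$ with probability at least $3/4$ (Lemma~\ref{lem:span}). So each trial records $H$ with probability at least $\delta^k/4$, and some trial does so with probability at least $1-e^{-5}>0.99$.

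With probability at least $0.98$, this happens and no estimate in Step~2 fails. In that case
\[
s(V)\ge s(H)-\delta/8\ge\delta/2 .
\]
By~\eqref{eq:score} we have $|V|\le2|A|/\delta$, so the subspace output in Step~3 has size at most $|A|$. Its index in $V$ is at most $4/\delta$. Since $q(V)\ge\delta/2$, equation~\eqref{eq:cosets} and Lemma~\ref{lem:cover} show that $A$ meets at most $2K/\delta$ cosets of $V$. Hence $A$ is covered by at most $8K/\delta^2=128K^{49}$ translates of the output.

\emph{Complexity.}
We have $R=K^{O(\log K)}$ and $t=K^{O(1)}m$. A trial and its score estimate use $K^{O(1)}m$ samples and $K^{O(1)}m\log m$ queries. Each test works with subspaces given by $O(k)$ generators and takes time $K^{O(1)}n\log m$. Gaussian elimination puts the recorded subspace in echelon form in time $O(t^2n)$. After that, sampling from it or checking membership in it takes time $O(tn)$. The total time is $K^{O(\log K)}m^2n$.
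\end{proof}

\subsection{Fewer queries and fewer samples}

The factor $\log m$ in the query bound comes from the union bound in Step~1(b). Lemma~\ref{lem:test} applies to whole subspaces, so we can instead allow errors and undo them later.

\begin{proof}[Proof of Theorem~\ref{thm:refined}(i)]
Replace Step~1(b) by the following procedure. Keep a stack of vectors, initially empty, and let $V$ denote the span of $W$ and the stack. Every test uses fresh samples and has failure probability $\delta/64$. One \emph{round} begins by testing $V$.
\begin{itemize}
\item If $V$ does not pass, remove the top vector of the stack, if there is one.
\item If $V$ passes, draw a random difference $x$. Push it onto the stack if $x\notin V$ and $V+\vspan(x)$ passes a test.
\end{itemize}
Choose $\tau\in\{0,\dots,t-1\}$ uniformly, run $\tau$ rounds, and record $V$.

\begin{claim}
If $W$ is good, the recorded subspace equals $H$ with probability at least $1/2$.
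\end{claim}

\begin{proof}
The vectors in the stack are linearly independent modulo $W$. Let $g$ be the length of the longest bottom segment of the stack that lies in $H$, and let $b$ be the number of vectors above that segment. Put
\[
D=(\dim H-\dim W-g)+b .
\]
Then $D\ge0$, with equality exactly when $V=H$. Initially $D\le h$, and each round changes $D$ by at most $1$.

Consider a round in which the tests answer correctly. If $b>0$, the top vector is removed and $D$ decreases. If $b=0$, then $D$ decreases when $x\in H\setminus V$ and is otherwise unchanged. By Lemma~\ref{lem:gaps}, such a round never increases $D$, and it decreases $D$ with probability at least $\delta/4$ whenever $D>0$.

An actual round departs from this behaviour with probability at most $\delta/32$, and then adds at most $2$ more to $D$. Writing $D_i$ for the value after $i$ rounds, we obtain
\[
\E[D_{i+1}-D_i]\le-\frac\delta4\Pr[D_i>0]+\frac\delta{16}.
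\]
Summing over $0\le i<t$ and using $D_0\le h$ and $D_t\ge0$ gives
\[
\Pr[D_\tau>0]=\frac1t\sum_{i=0}^{t-1}\Pr[D_i>0]\le\frac{4h}{\delta t}+\frac14\le\frac12.\qedhere
\]
\end{proof}

Each trial therefore still records $H$ with probability at least $\delta^k/4$, and the rest of the correctness proof is unchanged. A round uses $K^{O(1)}$ samples and queries. It takes time $K^{O(1)}mn$ if we store each vector together with its reduction against $W$ and the vectors below it. Since a trial has fewer than $t=K^{O(1)}m$ rounds, the stated bounds follow.
\end{proof}

For part~(ii) we use one more published result. Even-Zohar~\cite{EZ} proved that if $|A+A|\le K|A|$, then the affine span of $A$ has size $O(4^K/K)\,|A|$. The linear span is at most twice as large, so $|\vspan(A)|\le c\,4^K|A|$ for an absolute constant $c\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:refined}(ii)]
Put $\ell=\lceil m+2K+\log c\rceil$, so that $\dim\vspan(A)\le\ell$. Draw $40\ell$ samples, let $U$ be their span, and let $A'=A\cap U$. As long as the span of the samples drawn so far contains less than half of $A$, the next sample raises its dimension with probability at least $1/2$. The expected number of samples needed to capture half of $A$ is therefore at most $2\ell$. By Markov's inequality, $|A'|\ge|A|/2$ with probability at least $0.95$. Assume that this holds.

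Then $|A'+A'|\le2K|A'|$, and $A'$ has density at least $1/(2c\,4^K)$ in $U$. Run the algorithm of part~(i) on $A'$ with parameter $2K$. A query to $A'$ is a query to $A$ together with a membership check in $U$. To obtain a sample from $A'$, query uniform points of $U$ until one lies in $A$. This takes at most $2c\,4^K$ attempts in expectation, each costing time $O(\ell n)$. Abort if the total number of attempts exceeds $20$ times the resulting bound on its expectation, which happens with probability at most $0.05$. The sample, query and time bounds follow.

With probability at least $0.98-0.05-0.05>2/3$, we obtain a subspace $V$ with $|V|\le|A'|\le|A|$ such that $A'$ is covered by $O(K^{49})$ translates of $V$. One of these translates contains an $\Omega(K^{-49})$ fraction of $A$. By Lemma~\ref{lem:cover}, $A$ is covered by $O(K^{50})$ translates of $V$.
\end{proof}

\end{document}
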